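# A one-page proof that H-free graphs have dense induced bipartite subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kwan, Letzter, Sudakov and Tran proved that every $H$-free graph of minimum degree at least $d$ has an induced bipartite subgraph of minimum degree $\Omega_H(\log d/\log\log d)$. We give a self-contained one-page proof that yields the optimal order $\log d$ and needs no reduction to triangle-free graphs. We also give an independent short proof of the original bound, which uses $H$-freeness only through Ramsey's theorem.

## 1. Introduction

Graphs are finite, simple and nonempty, and logarithms are natural. A graph is *$H$-free* if it has no subgraph isomorphic to $H$. We write $e(U)$ for the number of edges inside a vertex set $U$.

**Theorem A** (Kwan, Letzter, Sudakov and Tran [8]). *For every graph $H$ there is $c_H>0$ such that every $H$-free graph of minimum degree at least $d\ge3$ has an induced bipartite subgraph of minimum degree at least $c_H\log d/\log\log d$.*

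We prove the following stronger statement.

**Theorem 1.** *Let $t\ge2$ and $k\ge1$ be integers. Every $K_t$-free graph of minimum degree at least $2^{144k(t-2)}$ has an induced bipartite subgraph of minimum degree greater than $k$.*

An $H$-free graph is $K_t$-free for $t=|V(H)|$. Take $k=\lfloor\log d/(100t)\rfloor$ and note that $2^{144}<e^{100}$. Theorem 1, or a single edge if $k=0$, gives an induced bipartite subgraph of minimum degree at least
$$k+1>\frac{\log d}{100\,|V(H)|}.$$
This implies Theorem A. The order $\log d$ is optimal whenever $H$ contains a cycle [4, 8].

### Previous proofs

There are two known routes to Theorem A.

**Sampling.** The proof in [8] first treats triangle-free graphs, and Glock [6] shortened that part. His proof combines a binomial estimate, a conditional Markov inequality and Turán's theorem. General $H$ then requires the reduction in [8], which consists of an induction on $t$ and a second random experiment that samples vertices and deletes triangles. This route gives $\log d/\log\log d$.

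**Fractional colouring.** Martinsson and Steiner [9, 10] proved that triangle-free $d$-degenerate graphs have fractional chromatic number $O(d/\log d)$. Together with an observation of Esperet, Kang and Thomassé [4] and the reduction in [8], this gives the order $\log d$ for every $H$. Their proof compares a sequential weight process with an auxiliary process by a change of measure.

Dhawan [2] gave an entropy proof of their theorem. Dhawan, Nguyen and Rathi [3] extended it to graphs with sparse neighbourhoods, even for DP-colouring, by tracking a potential, an energy and an entropy through the process. Kuang, Lin and Wang [7] improved the constants for triangle-free and $K_{s,s}$-free graphs.

### What is new

The contribution is the proofs, since bounds of the same orders already follow from known results.

The main proof is in Section 2. Its Lemma 2 is known up to constants [3, 10]. The rule of boosting a vertex when its neighbours are rejected comes from [9], in the linear form used in [2, 3].

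The new ingredient is the analysis. We write each selection probability in closed form, using a product $Z(S)$ that has mean $1$ for *every* vertex set $S$. Two pointwise inequalities then finish the argument. One of them handles all triangles in a single line, and produces the error term that [3] obtains through entropy.

This removes the auxiliary process, the entropy and the step-by-step tracking of weights from the second route. Unlike the first route, it needs no binomial estimates, no Turán theorem and no triangle-deletion experiment. It uses nothing beyond conditional expectation.

Section 3 is not needed for the main proof. It proves Theorem A by a different route, with no induction on $t$ and no counting of triangles.

## 2. The proof

When the vertices of a graph are ordered, $N_v$ denotes the set of neighbours of $v$ that come before $v$. We use two standard facts.

**(a)** *If $e(U)>c|U|$ with $c\ge0$, then some subset of $U$ induces a graph of minimum degree greater than $c$.*

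Take a minimal subset satisfying the inequality. It is nonempty, and deleting a vertex of degree at most $c$ would preserve the inequality.

**(b)** *Let $d$ be a positive integer. A graph of minimum degree at least $d$ has an induced subgraph of minimum degree at least $d$ that can be ordered with $|N_v|\le d$ for all $v$.*

Take a minimal induced subgraph of minimum degree at least $d$, and put any vertex first. Every nonempty set of the other vertices contains a vertex with at most $d-1$ neighbours in that set. Repeatedly remove such a vertex and put it in the last free position.

**Lemma 2.** *Let $s\ge1$ and $d\ge2^{18s}$ be integers. Suppose that $G$ is ordered so that $|N_v|\le d$ and $e(N_v)\le d^2/2^{18s}$ for all $v$. Then $G$ has a random independent set $I$ with*
$$\frac{s}{2d}\le\mathbb P(v\in I)\le\frac sd\qquad\text{for all }v.$$

*Proof.* Put $p=s/d$ and $\theta=2^{9s}/d$. Then
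$$4^{4s}p\le\theta\le\tfrac12\qquad\text{and}\qquad\theta^2e(N_v)\le1.$$
Go through the vertices in order. Given the earlier choices, put $v$ into $I$ with probability
$$a_v=\min\{\theta,\;pZ(N_v)\},\qquad\text{where}\quad Z(S)=\prod_{u\in S}\frac{\mathbf 1[u\notin I]}{1-a_u}.$$
If an earlier neighbour of $v$ lies in $I$, then $a_v=0$. So $I$ is independent.

Given the choices made before $u$, the factor belonging to $u$ has mean $1$, and all earlier factors are determined. Removing the factors from last to first gives
$$\mathbb E\,Z(S)=1\qquad\text{for every }S\subseteq V(G).\tag{1}$$
In particular, $\mathbb P(v\in I)=\mathbb E\,a_v\le p$. It remains to show that the cap $\theta$ costs at most $p/2$.

First,
$$a_v\ \ge\ pZ(N_v)\Big(1-\frac1{4s}\sum_{u\in N_v}a_u\Big).\tag{2}$$
This is trivial if the sum exceeds $4s$. Otherwise, since $1-x\ge4^{-x}$ on $[0,\frac12]$, we have $pZ(N_v)\le4^{4s}p\le\theta$, and so $a_v=pZ(N_v)$.

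Second, let $u\in N_v$ and $c_u=|N_u\cap N_v|$. Every factor of $Z$ is at most $1/(1-\theta)$, so
$$pZ(N_u\setminus N_v)\ \ge\ (1-\theta)^{c_u}\,pZ(N_u)\ \ge\ (1-\theta c_u)\,a_u\ \ge\ a_u-\theta^2c_u.\tag{3}$$
Multiply (3) by $Z(N_v)$ and take expectations. Since $Z(N_v)Z(N_u\setminus N_v)=Z(N_u\cup N_v)$, identity (1) gives
$$\mathbb E[Z(N_v)\,a_u]\le p+\theta^2c_u.$$
Finally, $\sum_{u\in N_v}c_u=e(N_v)$, because each edge inside $N_v$ is counted at its later end. Taking expectations in (2) therefore gives
$$\mathbb E\,a_v\ \ge\ p\Big(1-\frac{dp+\theta^2e(N_v)}{4s}\Big)\ \ge\ p\Big(1-\frac{s+1}{4s}\Big)\ \ge\ \frac p2.\qquad\square$$

We now induct on neighbourhoods, as in [8], and take two independent samples, following [4].

*Proof of Theorem 1.* Fix $k$ and induct on $t$. The case $t=2$ is vacuous. Let $t\ge3$, $K=2^{144k}$ and $d=K^{t-2}$. By (b), we may assume that our graph $G$ has minimum degree at least $d$ and is ordered with $|N_v|\le d$ for all $v$. Let $n=|V(G)|$.

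If $e(N_v)>d^2/K$ for some $v$, then by (a) some subset of $N_v$ induces a graph of minimum degree greater than $d/K=K^{t-3}$. That graph is $K_{t-1}$-free, so we are done by induction.

Otherwise Lemma 2 applies with $s=8k$. Sample $I$ and $J$ independently from the distribution it provides. Then $U=I\cup J$ induces a bipartite graph, with parts $I$ and $J\setminus I$.

Each vertex lies in $U$ with probability at most $1-(1-8k/d)^2<16k/d$. For each edge $uv$, the events $\{u\in I,\,v\in J\}$ and $\{v\in I,\,u\in J\}$ are disjoint, and each has probability at least $(4k/d)^2$. Hence
$$\mathbb E\,e(U)\ \ge\ \frac{dn}2\cdot2\Big(\frac{4k}d\Big)^2\ =\ k\cdot\frac{16kn}d\ >\ k\,\mathbb E|U|.$$
So some outcome has $e(U)>k|U|$, and (a) completes the proof. $\square$

## 3. A second proof, from Ramsey's theorem

Let $R(t,j)$ be the least $r$ such that every $K_t$-free graph on $r$ vertices has an independent set of size $j$. The Erdős–Szekeres bound gives
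$$R(t,j)\le\binom{t+j-2}{t-1}\le\min\{j^{t-1},\,t^{j-1}\}.$$

**Theorem 3.** *Let $t\ge2$ and $k\ge1$ be integers, and let $r=R(t,6k)$. Every $K_t$-free graph of minimum degree at least $(4r)^{9k}$ has an induced bipartite subgraph of minimum degree greater than $k$.*

Since $(4r)^{9k}\le(6k)^{9kt}$, Theorem A follows by taking $k=\lfloor\log d/(9t\log\log d)\rfloor$ for large $d$, and a single edge for bounded $d$. For fixed $k$, the threshold is polynomial in $t$. Polynomial dependence can also be deduced from the longer arguments in [1, 5].

The proof tests one inequality against two familiar random independent sets. The first is the one used by Glock [6]. The second is a uniformly random independent set, which we analyse locally as Shearer did [11] (compare [4, Theorem 3.12]).

*Proof.* Put $\ell=3k$ and $d=(4r)^{3\ell}$, and let $G$ be a counterexample. By (b), we may assume that $G$ is ordered with $|N_v|\le d$ for all $v$.

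Any $r$ vertices contain an independent set of size $2\ell$. Double counting shows that, for $j\le2\ell$, the number of independent $j$-sets among any $m\ge r$ vertices is at least
$$\binom mj\Big/\binom rj\ \ge\ (m/r)^j.\tag{4}$$

Let $\alpha(U)$ be the independence number of $G[U]$, and let $\rho=\max_{U\ne\emptyset}|U|/\alpha(U)$. For an independent set $I$, let $B(I)$ be the set of vertices with at least $\ell$ neighbours in $I$. If $J\subseteq B(I)$ is independent, then $G[I\cup J]$ is bipartite, so (a) gives
$$3k|J|\le e(I\cup J)\le k(|I|+|J|).$$
Thus $\alpha(B(I))\le|I|/2$, and therefore
$$|B(I)|\le\rho|I|/2\qquad\text{for every independent set }I.\tag{5}$$

*Step 1: $d\le2(4r)^\ell\rho$.* Put each vertex into a set $X$ independently with probability $1/d$. The set $I=\{x\in X:N_x\cap X=\emptyset\}$ is independent, and $\mathbb E|I|\le|V(G)|/d$.

Fix a vertex $v$ and a set $A$ of $d$ of its neighbours. For each independent $\ell$-set $L\subseteq A$, the event
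$$X\cap\Big(A\cup\bigcup_{x\in L}N_x\Big)=L$$
forces $L\subseteq I$. Its probability is at least $d^{-\ell}(1-1/d)^{(\ell+1)d}\ge d^{-\ell}4^{-\ell-1}$. These events are disjoint, so (4) gives $\mathbb P(v\in B(I))\ge\frac14(4r)^{-\ell}$. Taking expectations in (5) completes the step.

*Step 2: $\rho\le4(2r)^{2\ell}$.* Choose a nonempty $U$ with $|U|=\rho\,\alpha(U)$, and now let $I$ be a uniformly random independent subset of $U$. By (5), we always have $|B(I)|\le|U|/2$.

Fix $v\in U$ and condition on $I_0=I\setminus(\{v\}\cup N(v))$, where $N(v)$ is the full neighbourhood of $v$. Let $F$ be the set of vertices in $U\cap N(v)$ with no neighbour in $I_0$. Then $I\setminus I_0$ is uniformly distributed over the following options: the set $\{v\}$, and the independent subsets of $F$. Let $M$ be the number of options.

We have $|F|\le rM^{1/(2\ell)}$, by (4) if $|F|\ge r$ and trivially otherwise. Every option with $v\notin B(I)$ is a subset of $F\cup\{v\}$ of size at most $\ell$. The number of such options is therefore at most $(|F|+2)^\ell\le(2r)^\ell\sqrt M$. Using $x\le\frac14+x^2$, we get
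$$\mathbb P(v\notin B(I)\mid I_0)\le\frac{(2r)^\ell}{\sqrt M}\le\frac14+\frac{(2r)^{2\ell}}M=\frac14+(2r)^{2\ell}\,\mathbb P(v\in I\mid I_0).$$
Averaging over $I_0$ and summing over $v\in U$ gives $|U|/2\le|U|/4+(2r)^{2\ell}\alpha(U)$, which completes the step.

Together the steps give $d\le8\cdot16^\ell r^{3\ell}<(4r)^{3\ell}=d$, a contradiction. $\square$
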